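\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Hi}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Conv}{\mathscr{C}_{\mathcal{H}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathit{BV}}
\newcommand{\BR}{\mathit{BR}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\duality}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cont}{Cont}
\DeclareMathOperator{\discont}{Discont}

\begin{document}

\title[Sweeping processes]{A quadratic inequality and a short existence proof for sweeping processes with bounded retraction}
\author{Claude}
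\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Recupero's existence and uniqueness theorem for convex sweeping processes with locally bounded retraction and no one-sided continuity. A single inequality for successive projections yields the convergence of the catching-up algorithm, the bound on the variation of its limit, and the differential inclusion. The proof needs no reduction to the Lipschitz or right continuous case, and it never takes a limit of approximate velocities.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{sweeping process} of J.J. Moreau describes a point $y(t)$ of a real Hilbert space $\Hi$ which is pushed along by a moving closed convex set $\C(t)$. When the set moves in a Lipschitz way, the law of motion is
\begin{equation}\label{classical}
  y(t)\in\C(t),\qquad -y'(t)\in N_{\C(t)}(y(t)),
\end{equation}
where $N$ denotes the normal cone. Only the receding part of the boundary can push the point. The natural measure of the motion of $\C$ is therefore its \emph{retraction} $\ell(t)$, that is, its length on $[0,t]$ for the one-sided Hausdorff distance \cite{Mor74}.

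Moreau proved in \cite{Mor77} that, if $\ell$ is finite, the step functions obtained by successive projections (the \emph{catching-up algorithm}) converge to a so-called weak solution. If $\ell$ is also right continuous, this limit solves \eqref{classical} in the sense of differential measures. Extensions to truncated retractions and to prox-regular sets can be found in \cite{Thi16, AdlNacThi17}, and integral formulations are studied in \cite{GarVil26}.

Without right continuity the point may be projected twice at one instant, first on $\C(t)$ and then on $\C(t+)$. Recupero and Santambrogio \cite{RecSan18} treated this situation for sets of bounded Hausdorff variation, starting from Moreau's right continuous theorem and then modifying the jumps. For arbitrary locally bounded retraction, the formulation and the existence and uniqueness theorem are due to Recupero \cite[Theorem 3.1]{Rec20}. He first solves the Lipschitz case by means of a discretization, the weak convergence of the discrete velocities, and an integral formulation tested on measurable selections. He then reparametrizes $\C$ by $\ell$, fills the jumps with geodesics in the space of convex sets, solves the process along these geodesics, and returns to the original time by a chain rule. The same reduction is applied to prox-regular sets in \cite{Rec25}.

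Our aim is to obtain Recupero's theorem directly from the inequality
\begin{equation}\label{key-intro}
  \norm{y(t)-z}^2\le\norm{y(s)-z}^2+(\ell(t)-\ell(s))^2,\qquad s\le t,\quad z\in\C(s).
\end{equation}
The catching-up approximations satisfy it exactly whenever $s$ is a node. If $z$ is the value of a coarser approximation, it shows that they converge. It contains no derivative, so the limit satisfies it too. For $z=y(s)$ it bounds the variation of the limit. Finally, its last term is of second order, so that differentiation at $t=s$, with $z$ fixed, gives the normal cone inclusion. The double projections are obtained by allowing both $t$ and $t+$ as nodes. Apart from elementary Hilbert space theory, we use only three classical facts on vector measures, listed in Section \ref{S:measures}.

Several ingredients are borrowed. The algorithm, and the proof of its convergence through estimates of squared distances, come from \cite[Section 2]{Mor77}: Lemma \ref{L:proj} and Step 1 below are a version of Moreau's argument. Uniqueness is the usual monotonicity argument, as in \cite[Lemma 4.1]{Rec20}, and one-sided differentiation of measures already appears in \cite[Lemma 5.1]{Rec20}. Recovering an evolution equation from inequalities tested on constant vectors is the idea behind B\'enilan's integral solutions \cite{Ben72}. Our set of times is the split interval of general topology. The contribution of this note is to keep \eqref{key-intro} in the limit on this set of times, which makes all the intermediate constructions above unnecessary.

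Section \ref{S:prelim} fixes the notation. Section \ref{S:main} states the results, and explains two necessary corrections to the wording of \cite[Theorem 3.1]{Rec20}. Uniqueness is proved in Section \ref{S:uniq}, two lemmas in Section \ref{S:lemmas}, and existence in Section \ref{S:proofs}.

\section{Preliminaries}\label{S:prelim}

We set $I:=[0,\infty[$. The real Hilbert space $\Hi$ need not be separable.

\subsection{Convex sets in Hilbert spaces}

Let $\Conv$ be the family of nonempty closed convex subsets of $\Hi$. For $\K\in\Conv$ and $x\in\K$ we set
\[
  N_\K(x):=\{n\in\Hi\ :\ \duality{n}{z-x}\le0\ \ \forall z\in\K\}.
\]
The projection $\Proj_\K$ is nonexpansive, and $x-\Proj_\K(x)\in N_\K(\Proj_\K(x))$ for all $x\in\Hi$. The \emph{excess} $e(\K,\K'):=\sup_{x\in\K}d(x,\K')$ satisfies the triangle inequality. We write $\C\in\BR_\loc(I;\Conv)$ if $\C:I\to\Conv$ and the \emph{retraction}
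\[
  \ell(t):=\sup\Big\{\sum_{j=1}^m e(\C(t_{j-1}),\C(t_j))\ :\ 0=t_0\le\dots\le t_m=t\Big\}
\]
is finite for all $t\in I$. Then $\ell(0)=0$, and $e(\C(s),\C(t))\le\ell(t)-\ell(s)$ for $s\le t$, so that
\begin{equation}\label{dist}
  d(x,\C(t))\le d(x,\C(s))+\ell(t)-\ell(s)\qquad\forall x\in\Hi,\quad s\le t.
\end{equation}
The one-sided limits of $\C$ are
\[
  \C(t\pm):=\{x\in\Hi\ :\ \lim_{s\to t\pm}d(x,\C(s))=0\},\qquad \C(0-):=\C(0).
\]
We call $\C$ \emph{left continuous} at $t$ if $\C(t-)\subseteq\C(t)$, and \emph{right continuous} at $t$ if $\C(t)\subseteq\C(t+)$. The set where both inclusions hold is $\cont(\C)$, and $\discont(\C):=I\smallsetminus\cont(\C)$. By \eqref{dist}, $\cont(\C)$ contains every continuity point of $\ell$. Hence $\discont(\C)$ is at most countable.

\subsection{Differential measures}\label{S:measures}

A function $f\in\BV_\loc(I;\Hi)$, that is, of finite pointwise variation on compact intervals, has one-sided limits $f^\pm(t)=f(t\pm)$, where $f(0-):=f(0)$. Its differential measure $\D f$ is determined by $\D f([s,t])=f(t+)-f(s-)$. We use the following classical results.

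\begin{itemize}
\item[(A)] \emph{Radon--Nikodym theorem} \cite{DieUhl77}. If $\mu$ is a locally finite positive Borel measure on $I$, and $\norm{\D f(B)}\le\mu(B)$ for all bounded intervals $B$, then $\D f=v\mu$ for some $v\in L^1_\loc(\mu;\Hi)$ with $\norm{v}\le1$.

\item[(B)] \emph{Lebesgue differentiation on the line} (see, e.g., \cite{MorVal87}). If $\mu$ is a locally finite positive Borel measure on $I$ and $v\in L^1_\loc(\mu;\Hi)$, then for $\mu$-a.e. $t$ we have $\mu([t,u])>0$ for all $u>t$, and
\[
  v(t)=\lim_{u\to t+}\frac{1}{\mu([t,u])}\int_{[t,u]}v\de\mu .
\]

\item[(C)] \emph{Product rule} \cite{Mor76}. If $f\in\BV_\loc(I;\Hi)$ then, as real measures,
\[
  \D(\norm{f}^2)=\duality{f^++f^-}{\D f}\le2\duality{f^+}{\D f}.
\]
\end{itemize}

\section{Main results}\label{S:main}

\begin{Thm}\label{T:main}
Let $\C\in\BR_\loc(I;\Conv)$ and $y_0\in\Hi$. There is exactly one $y\in\BV_\loc(I;\Hi)$ which is right continuous at the points of $\cont(\C)$ and satisfies, for some positive Borel measure $\mu$ on $I$ and some $v\in L^1_\loc(\mu;\Hi)$,
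\begin{align}
  & y(t)\in\C(t)\qquad\forall t\in I, \label{constraint}\\
  & \D y=v\mu, \label{density}\\
  & -v(t)\in N_{\C(t)}(y(t))\qquad\text{for $\mu$-a.e. $t\in\cont(\C)$}, \label{inclusion}\\
  & y(t)=\Proj_{\C(t)}(y(t-)),\qquad y(t+)=\Proj_{\C(t+)}(y(t)), \label{jumps}\\
  & y(0)=\Proj_{\C(0)}(y_0),\qquad y(0+)=\Proj_{\C(0+)}(y(0)), \label{initial}
\end{align}
where \eqref{jumps} is required for all $t\in\discont(\C)\smallsetminus\{0\}$. This function satisfies \eqref{jumps} at every $t\in I$. It is left continuous at $t$ if and only if $y(t-)\in\C(t)$, and right continuous at $t$ if and only if $y(t)\in\C(t+)$. In particular, it is left (right) continuous wherever $\C$ is.
\end{Thm}

The proof also shows that one can take $\mu=\D\ell$ and $\norm{v}\le1$.

\begin{Rem}
Theorem \ref{T:main} has the hypotheses and the conditions \eqref{constraint}--\eqref{initial} of \cite[Theorem 3.1]{Rec20}. Its wording differs in two points, where a literal reading of that statement fails already for $\Hi=\mathbb{R}$.

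(a) Uniqueness needs a condition on the values of $y$ on $\cont(\C)$, which is left implicit in \cite{Rec20}. Let $\C(t)=[0,1]$ for all $t$, and $y_0=1$. The constant $1$ satisfies \eqref{constraint}--\eqref{initial}, but so does the characteristic function of the time interval $[0,1]$, with $\mu=\delta_1$ and $v=-1$. The right continuity that we require is weaker than the continuity on $\cont(\C)$ which the solution is asserted to have in \cite{Rec20}.

(b) The last assertion in \cite[Theorem 3.1]{Rec20} is an equivalence between the one-sided continuity of $y$ and that of the datum (denoted there by $u$). Only the implication stated above is true. Let $\C(t)$ be $[-2,2]$ for $t<1$, $[-1,1]$ for $t=1$, and $\{0\}$ for $t>1$. Then $\C$ is neither left nor right continuous at $1$, while the solution with $y_0=0$ is constant.
\end{Rem}

Under one-sided continuity the jump conditions can be absorbed in the inclusion. The next statement contains \cite[Theorems 3.2 and 3.3]{Rec20}; part (i) goes back to \cite{Mor77}.

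\begin{Thm}\label{T:onesided}
Let $\C\in\BR_\loc(I;\Conv)$ and $y_0\in\Hi$. Consider the functions $y\in\BV_\loc(I;\Hi)$ with $y(0)=\Proj_{\C(0)}(y_0)$ which satisfy \eqref{constraint}.
\begin{itemize}
\item[(i)] If $\C$ is right continuous on $I$, exactly one of them is right continuous and has a representation \eqref{density} with $-v(t)\in N_{\C(t)}(y(t))$ for $\mu$-a.e. $t\in I$.
\item[(ii)] If $\C$ is left continuous on $I$, exactly one of them is left continuous and has a representation \eqref{density} with $-v(t)\in N_{\C(t+)}(y(t+))$ for $\mu$-a.e. $t\in I$.
\end{itemize}
\end{Thm}

From now on $\C\in\BR_\loc(I;\Conv)$ and $y_0\in\Hi$ are fixed.

\section{Uniqueness}\label{S:uniq}

\begin{Lem}\label{L:uniq}
Problem \eqref{constraint}--\eqref{initial} has at most one solution which is right continuous at the points of $\cont(\C)$.
\end{Lem}

\begin{proof}
Let $y_1,y_2$ be two such solutions, with $\D y_i=v_i\mu_i$. Set $w:=y_1-y_2$ and $\nu:=\D(\norm{w}^2)$, and let $T\ge0$. On $B:=[0,T]\cap\cont(\C)$ we have $w^+=w$, so (C), \eqref{constraint} and \eqref{inclusion} give
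\begin{equation}\label{monotone}
  \nu(B)\le2\int_B\duality{w^+}{v_1}\de\mu_1-2\int_B\duality{w^+}{v_2}\de\mu_2\le0 .
\end{equation}
At each of the countably many $t\in\discont(\C)$, the nonexpansivity of projections gives $\norm{w(t+)}\le\norm{w(t)}\le\norm{w(t-)}$, hence $\nu(\{t\})\le0$. Since $w(0)=0$, we get $\norm{w(T+)}^2=\nu([0,T])\le0$. Thus $w^+=0$ on $I$, and so $w^-=0$ on $I$. Finally $w=w^+$ on $\cont(\C)$ and $\norm{w}\le\norm{w^-}$ on $\discont(\C)$.
\end{proof}

\section{Successive projections and split times}\label{S:lemmas}

We begin with the discrete form of \eqref{key-intro}.

\begin{Lem}\label{L:proj}
Let $\K_0,\dots,\K_m\in\Conv$ and $0=r_0\le\dots\le r_m$ satisfy $e(\K_{j-1},\K_j)\le r_j-r_{j-1}$ for $1\le j\le m$. If $x_0,z\in\K_0$ and $x_j:=\Proj_{\K_j}(x_{j-1})$, then
\[
  \norm{x_m-z}^2\le\norm{x_0-z}^2+r_m^2 .
\]
\end{Lem}

\begin{proof}
Fix $j$, and set $\delta:=\norm{x_j-x_{j-1}}$ and $p:=\Proj_{\K_j}(z)$. Then $\delta\le r_j-r_{j-1}$, $\norm{p-z}\le r_j$, and $\duality{x_j-x_{j-1}}{x_j-p}\le0$. Therefore
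\begin{align*}
  \norm{x_j-z}^2-\norm{x_{j-1}-z}^2
  &=2\duality{x_j-x_{j-1}}{x_j-z}-\delta^2\\
  &\le2\duality{x_j-x_{j-1}}{p-z}-\delta^2\\
  &\le2\delta r_j-\delta^2=r_j^2-(r_j-\delta)^2\le r_j^2-r_{j-1}^2 .
\end{align*}
Now sum over $j$.
\end{proof}

Next we give each $t\in I$ an immediate successor $t^+$. Let $J:=I\cup\{t^+:t\in I\}$, totally ordered by $t<t^+<u$ whenever $t<u$ in $I$. We extend $\C$ and $\ell$ to $J$ by
\[
  \C(t^+):=\C(t+),\qquad\ell(t^+):=\ell(t+).
\]
Part (i) of the next lemma restates known properties of right limits \cite{Mor74}; we include their proof.

\begin{Lem}\label{L:split}
\textup{(i)} For all $a\le b$ in $J$ we have $\C(a)\in\Conv$ and $e(\C(a),\C(b))\le\ell(b)-\ell(a)$.

\textup{(ii)} If $T\in I$ and $\sigma\le\ell(T)$, the set $\{a\in J:\ell(a)\ge\sigma\}$ has a least element.
\end{Lem}

\begin{proof}
(i) By the triangle inequality it suffices to consider the pairs $(t,t^+)$ and $(t^+,u)$, with $t<u$ in $I$. By \eqref{dist}, the closed convex sets
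\[
  \K_u:=\{x\in\Hi\ :\ d(x,\C(u))\le\ell(u)-\ell(t+)\},\qquad u>t,
\]
shrink as $u$ decreases and contain $\C(t+)$. This settles the pair $(t^+,u)$. Since $\ell(u)\to\ell(t+)$ as $u\to t+$, their intersection is exactly $\C(t+)$. If $x\in\C(t)$, then $d(x,\C(u))\le\ell(u)-\ell(t)$, so the closed ball with centre $x$ and radius $\ell(t+)-\ell(t)$ meets every $\K_u$. Being weakly compact, it meets $\C(t+)$. This shows that $\C(t+)\in\Conv$ and settles the pair $(t,t^+)$.

(ii) Let $t:=\inf\{s\in I:\ell(s)\ge\sigma\}$. Then $\ell(t^+)\ge\sigma$, and $\ell(a)<\sigma$ for every $a<t$. So the least element is $t$ or $t^+$.
\end{proof}

\section{Existence for arbitrary locally bounded retraction}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:main}]
A \emph{subdivision} is a finite set $F=\{0=a_0<\dots<a_m\}\subseteq J$. Its catching-up function $y_F:J\to\Hi$ is defined at the nodes by
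\[
  y_F(0):=\Proj_{\C(0)}(y_0),\qquad y_F(a_j):=\Proj_{\C(a_j)}(y_F(a_{j-1})),
\]
and elsewhere by $y_F(c):=y_F([c]_F)$, where $[c]_F:=\max\{a\in F:a\le c\}$. Let $a\in F$ and $b\in J$ with $a\le b$. By Lemma \ref{L:split}(i) we can apply Lemma \ref{L:proj} to the nodes from $a$ to $[b]_F$. Since $\ell([b]_F)\le\ell(b)$, we obtain
\begin{equation}\label{key-F}
  \norm{y_F(b)-z}^2\le\norm{y_F(a)-z}^2+(\ell(b)-\ell(a))^2\qquad\forall z\in\C(a).
\end{equation}

\smallskip
\emph{Step 1: convergence.} Fix $T,\eps>0$. Let $F$ consist of the least elements of the sets $\{a\in J:\ell(a)\ge k\eps\}$, for the integers $0\le k\le\ell(T)/\eps$. Taking $k=\lfloor\ell(c)/\eps\rfloor$, we see that $\ell(c)-\ell([c]_F)\le\eps$ for all $c\le T$. We claim that every subdivision $G\supseteq F$ satisfies
\begin{equation}\label{cauchy}
  \norm{y_G(c)-y_F(c)}^2\le\eps\,\ell(c)\qquad\forall c\in J,\ c\le T .
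\end{equation}
This is true at $0$. Suppose that it is true at a node $a\in F$, and let $c\le T$ with $[c]_F=a$. Then \eqref{key-F} for $G$, with $z=y_F(a)=y_F(c)$, gives
\[
  \norm{y_G(c)-y_F(c)}^2\le\eps\,\ell(a)+(\ell(c)-\ell(a))^2\le\eps\,\ell(c).
\]
If $b$ is the node following $a$ in $F$, apply this to the node $c$ preceding $b$ in $G$. The points $y_G(b)$ and $y_F(b)$ are the projections of $y_G(c)$ and $y_F(c)$ on $\C(b)$, so \eqref{cauchy} is true at $b$. The claim follows by induction.

Thus the net of all catching-up functions, directed by inclusion of subdivisions, is uniformly Cauchy on every set $\{c\in J:c\le T\}$. Let $y:J\to\Hi$ be its limit. Each $a\in J$ is eventually a node. Hence $y(a)\in\C(a)$, and \eqref{key-F} yields
\begin{equation}\label{key}
  \norm{y(b)-z}^2\le\norm{y(a)-z}^2+(\ell(b)-\ell(a))^2
  \qquad\forall a\le b,\quad\forall z\in\C(a).
\end{equation}
The choice $z=y(a)$ gives
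\begin{equation}\label{lip}
  \norm{y(b)-y(a)}\le\ell(b)-\ell(a)\qquad\forall a\le b .
\end{equation}
So the restriction of $y$ to $I$ belongs to $\BV_\loc(I;\Hi)$, satisfies \eqref{constraint}, and has right limits $y(t+)=y(t^+)$.

\smallskip
\emph{Step 2: jumps.} If a subdivision $F$ contains $t$ and $t^+$, then by construction
\[
  y_F(t)=\Proj_{\C(t)}(y_F(t-)),\qquad y_F(t^+)=\Proj_{\C(t+)}(y_F(t)).
\]
Uniform convergence implies $y_F(t-)\to y(t-)$. Hence \eqref{jumps} holds at every $t\in I$, and \eqref{initial} holds as well. The assertions on one-sided continuity follow from \eqref{jumps}, because $y(t)\in\C(t)$ and, by the definition of $\C(t-)$, also $y(t-)\in\C(t-)$.

\smallskip
\emph{Step 3: the inclusion.} Let $\mu:=\D\ell$. By \eqref{lip} and (A), $\D y=v\mu$ with $\norm{v}\le1$. Let $t$ be a point where (B) holds and $\mu(\{t\})=0$. Then $\ell$ and $y$ are continuous at $t$, so for every real $u>t$
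\[
  y(u^+)=y(t)+\D y([t,u]),\qquad\ell(u^+)=\ell(t)+\mu([t,u]).
\]
Take $a=t$ and $b=u^+$ in \eqref{key} and expand the square. We find
\[
  2\duality{\D y([t,u])}{y(t)-z}\le\mu([t,u])^2\qquad\forall z\in\C(t).
\]
Divide by $\mu([t,u])$ and let $u\to t+$. Since $\mu([t,u])\to0$, we get $\duality{v(t)}{y(t)-z}\le0$ for all $z\in\C(t)$, that is, $-v(t)\in N_{\C(t)}(y(t))$.

If instead $t\in\cont(\C)$ and $\mu(\{t\})>0$, then $y$ is continuous at $t$ by Step 2, so $v(t)=0$. This proves \eqref{inclusion}. Uniqueness is Lemma \ref{L:uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:onesided}]
Let $y,\mu,v$ be as above. Then $y$ is right continuous in case (i) and left continuous in case (ii). Step 3 proves the inclusion in (i) at $\mu$-a.e. point which is not an atom of $\mu$. The same computation with $a=t^+$ proves the inclusion in (ii) at these points. At an atom we have
\[
  -v(t)\,\mu(\{t\})=y(t-)-y(t+).
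\]
By \eqref{jumps}, this vector is $y(t-)-y(t)\in N_{\C(t)}(y(t))$ in case (i), and it is $y(t)-y(t+)\in N_{\C(t+)}(y(t+))$ in case (ii).

In both cases the difference $w$ of two solutions satisfies \eqref{monotone} with $B=[0,T]$, for every $T\ge0$. Since $w(0)=0$, we get $w^+=0$, and then $w=0$ by one-sided continuity.
\end{proof}

\end{document}
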